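# A SHORT PROOF OF WORKLOAD REDUCTION FOR A GENERALIZED BROWNIAN NETWORK

Claude

*Autonomous unpublished manuscript*

Harrison and Williams showed that the Brownian control problem (BCP) for a generalized Brownian network is equivalent to a reduced problem (RBCP) whose state is the workload. The hard part of their argument is the existence of the infinite horizon costs, because the cumulative cost process may be locally of unbounded variation. We give a short, self-contained proof under the same hypotheses. The no-arbitrage condition supplies positive prices, which split the cost of control into a nondecreasing process and a remainder of linear growth. The costs then exist by monotone and dominated convergence, and the equivalence follows by averaging one pointwise identity.

*AMS 2000 subject classifications.* 60J60, 60K30, 90B15, 90B36.

*Key words and phrases.* Brownian network, singular control, workload, no-arbitrage, Stiemke's lemma.

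**1. Introduction.** This paper is concerned with the main result, Theorem 6.1, of Harrison and Williams [6]. That theorem replaces a discounted control problem for the generalized Brownian network of [3] by an equivalent problem of lower dimension, extending a reduction due to Harrison and Van Mieghem [5]. We prove the theorem in full, including the assertion that both cost functionals are well defined. No result of [6] is assumed. Our proof departs from the one given there in two respects.

First, and chiefly, we need no analysis of the oscillations of the cost. In [5] the cost of control is nondecreasing. In [6] it is not, and convergence of the discounted cost is obtained in Appendix A.2 of that paper from compactness estimates for polyhedra and a case analysis of successive level crossings. Further arguments (Lemmas 6.1 and 6.2 there) transfer the convergence to the reduced problem. We observe that in both problems the cost of control is nondecreasing up to a linear function of the state and the Brownian motion. One elementary lemma then disposes of both problems.

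Second, the Brownian motion of the network is recovered from that of the workload by a single formula, valid in every workload dimension. This replaces a construction using a complementary basis, a Schur complement and matrix square roots.

The closest later work known to us is that of Atar, Budhiraja and Williams [2], who study the reduced problem for more general diffusions and control cones. They establish convergence of the cost by the argument of [6] (see their Lemma 2.1). Their Theorem 2.2 derives from no-arbitrage a positive price vector much like ours, for use in a uniqueness theorem. Its proof passes through the value function, and so presupposes that the cost is well defined. Here the order is reversed: the prices come first and are used to define the cost.

The individual tools are classical. Lemma 2.1 is a form of Stiemke's lemma [8], proved by the separation argument familiar from finite market models [4]. Dual prices also appear in [3] and [7], for networks that arise from a static planning problem. Formula (12) is the Gaussian updating device known as Matheron's rule (cf. [9]). From [6] we retain the formulation, the formula (11) for recovering a control, the concluding comparison of infima and the control used in the Appendix.

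Section 2 describes the network and constructs the prices, and Section 3 uses them to define the BCP. Section 4 contains the linear algebra needed in Section 5 to pass between the network and its reduction. The theorem is stated and proved in Section 6, and Section 7 displays the prices in an example. The Appendix verifies that the optimal value is finite.

1.1. *Notation and terminology.* Vectors are columns, a prime denotes transpose, and vector inequalities are read componentwise. We put $\mathbb R^0=\{0\}$ and $x^\pm=\max(\pm x,0)$. For matrices with the same number of columns, we use the elementary fact that

$$\ker A_1\subset\ker A_2\quad\Longleftrightarrow\quad A_2=A_3A_1\text{ for some matrix }A_3. \tag{1}$$

Every process has paths that are right continuous with finite left limits (r.c.l.l.). Filtrations need not be complete or right continuous. Equalities between processes are understood to hold almost surely, for all times at once.

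An $\{\mathcal F_t\}$-Brownian motion with statistics $(\gamma,\Xi)$ and starting point $x$ is a continuous adapted process $B$ with $B(0)=x$ a.s. such that, for $s<t$, the increment $B(t)-B(s)$ is independent of $\mathcal F_s$ and normal with mean $(t-s)\gamma$ and covariance $(t-s)\Xi$. By Lévy's characterization, this agrees with the martingale definition in [6].

**2. Generalized Brownian network.** Fix positive integers $m,n,p$ and the following data:

(a) vectors $z^o,\theta\in\mathbb R^m$ and a symmetric, strictly positive definite $m\times m$ matrix $\Sigma$;

(b) an $m\times n$ matrix $R$ and a $p\times n$ matrix $K$;

(c) a compact convex set $\mathcal Z\subset\mathbb R^m$ with nonempty interior;

(d) a continuous function $h:\mathcal Z\to\mathbb R$, a vector $v\in\mathbb R^n$ and an interest rate $\alpha>0$.

DEFINITION 2.1 (*Admissible control for the Brownian network*). Let a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ carry an $\{\mathcal F_t\}$-Brownian motion $X$ with statistics $(\theta,\Sigma)$ and starting point $z^o$. An adapted $n$-dimensional process $Y$ is an admissible control, with extended state process $(Z,U)$, if $Z$ is adapted and almost surely:

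(i) $Z(t)=X(t)+RY(t)\in\mathcal Z$ for all $t\ge0$;

(ii) $U=KY$ is nondecreasing and $U(0)\ge0$.

The space and the processes $X,Z$ are regarded as part of the control. As in [6], two conditions are imposed throughout.

ASSUMPTION 2.1. $\{Ry:Ky\ge0\}=\mathbb R^m$.

ASSUMPTION 2.2 (*No-arbitrage*). If $Ky\ge0$, $Ry=0$ and $v'y\le0$, then $y=0$.

The first is needed only in the Appendix. The second enters only through the next lemma.

LEMMA 2.1. *There are $\rho\in\mathbb R^m$ and $\lambda\in\mathbb R^p$, with all components of $\lambda$ positive, such that*

$$v'=\rho'R+\lambda'K. \tag{2}$$

PROOF. By Assumption 2.2, the subspace $\mathcal S=\{(Ky,-v'y):Ry=0\}$ of $\mathbb R^{p+1}$ does not meet the convex hull $\Delta$ of the coordinate unit vectors. Let $\Pi$ be the orthogonal projection onto $\mathcal S^\perp$, and let $a$ be the point of least norm in the compact convex set $\Pi\Delta$. Then $a\ne0$, and

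$$a'x=a'\Pi x\ge\|a\|^2>0\qquad\text{for all }x\in\Delta.$$

Hence all components of $a$ are positive, and $a$ is a multiple of $(\lambda,1)$ for some positive vector $\lambda$. Since $a\perp\mathcal S$, the row vector $v'-\lambda'K$ vanishes on $\ker R$. Now apply (1). □

**3. Brownian control problem.** Let $\mu(ds)=\alpha e^{-\alpha s}\,ds$, a probability measure on $[0,\infty)$. For a real process $F$ whose negative part is $(P\times\mu)$-integrable, write

$$E_\alpha[F]=E\left[\int F(s)\,\mu(ds)\right]\in(-\infty,\infty]. \tag{3}$$

We interpret $\int_{[0,t]}e^{-\alpha s}\,dF(s)$ as $F(0)$ plus the Riemann–Stieltjes integral from $0$ to $t$.

LEMMA 3.1. *Let $F=A+S$, where almost surely $A$ is nonnegative and nondecreasing and $|S|\le C(1+\|B\|)$, for a constant $C$ and a Brownian motion $B$. Then $E_\alpha[F^-]\le C\,E_\alpha[1+\|B\|]<\infty$ and, almost surely,*

$$\lim_{t\to\infty}\int_{[0,t]}e^{-\alpha s}\,dF(s)=\int F(s)\,\mu(ds)\in(-\infty,\infty]. \tag{4}$$

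PROOF. The first claim holds because $F^-\le|S|$ and $E\|B(s)\|=O(1+s)$.

An r.c.l.l. path is Riemann–Stieltjes integrable against $e^{-\alpha s}$ on $[0,t]$. By integration by parts ([1], Theorem 7.6), the integral on the left of (4) therefore exists and equals

$$\alpha\int_0^te^{-\alpha s}F(s)\,ds+e^{-\alpha t}F(t)=\int F(s\wedge t)\,\mu(ds). \tag{5}$$

Let $t\to\infty$ in the last integral. Monotone convergence applies to $A(s\wedge t)$. Almost surely $\sup_s\|B(s)\|/(1+s)<\infty$, so $|S(s\wedge t)|$ is bounded by a path-dependent multiple of $1+s$. Thus dominated convergence applies to $S(s\wedge t)$, and gives a finite limit. □

The discounted cost of an admissible control $Y$ up to time $t$ is

$$\zeta(t)=\int_0^te^{-\alpha s}h(Z(s))\,ds+\int_{[0,t]}e^{-\alpha s}\,d(v'Y)(s). \tag{6}$$

By (2),

$$v'Y=\lambda'U+\rho'(Z-X). \tag{7}$$

Here $\lambda'U$ is nonnegative and nondecreasing, while $Z$ and $h(Z)$ are bounded. By Lemma 3.1, $\zeta(\infty)=\lim_{t\to\infty}\zeta(t)$ exists almost surely in $(-\infty,\infty]$, and its expectation is well defined:

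$$J(Y)\equiv E[\zeta(\infty)]=E_\alpha[\alpha^{-1}h(Z)+v'Y]. \tag{8}$$

The lemma also bounds $J(Y)$ below by a finite constant that does not depend on $Y$.

DEFINITION 3.1 (*Brownian control problem—BCP*). The optimal value is $J^*=\inf_YJ(Y)$, where $Y$ ranges over all admissible controls. For $\varepsilon\ge0$, an admissible control $Y$ is $\varepsilon$-optimal if $J(Y)\le J^*+\varepsilon$. The case $\varepsilon=0$ is that of an optimal control.

We have just seen that $J^*>-\infty$. That $J^*<\infty$ is Lemma A.1.

**4. Algebraic manipulations.** Put $\mathcal N=\ker K$, $\mathcal R=R\mathcal N$ and $\mathcal K=K\mathbb R^n$. By (1), $\mathcal R^\perp$ consists of the vectors $a$ such that $a'R=b'K$ for some $b$. Let $d=\dim\mathcal R^\perp$, and let $M$ be any $d\times m$ matrix whose rows are a basis of $\mathcal R^\perp$ (the zero map if $d=0$). Thus $\ker M=\mathcal R$.

Fix *any* $d\times p$ matrix $G$ and *any* vectors $\pi\in\mathbb R^m$, $\kappa\in\mathbb R^p$ such that

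$$MR=GK,\qquad v'=\pi'R+\kappa'K. \tag{9}$$

These exist by (1) and Lemma 2.1. No sign condition is placed on $\kappa$. Also fix any linear maps $K^\dagger:\mathbb R^p\to\mathbb R^n$ and $R^\dagger:\mathbb R^m\to\mathcal N$ satisfying

$$KK^\dagger u=u\quad(u\in\mathcal K),\qquad RR^\dagger x=x\quad(x\in\mathcal R). \tag{10}$$

These exist because $K:\mathbb R^n\to\mathcal K$ and $R:\mathcal N\to\mathcal R$ are onto. All the choices permitted in [6] are included.

LEMMA 4.1. (a) *There is $q\in\mathbb R^d$ such that $\kappa'u=\lambda'u+q'Gu$ for all $u\in\mathcal K$.*

(b) *If $u\in\mathcal K$ and $Mx=Gu$, then $y=K^\dagger u+R^\dagger(x-RK^\dagger u)$ satisfies $Ky=u$ and $Ry=x$.*

PROOF. (a) By (2) and (9), $(\kappa-\lambda)'K=(\rho-\pi)'R$. Hence $\rho-\pi\in\mathcal R^\perp$, so $(\rho-\pi)'=q'M$ for some $q$. It follows that $(\kappa-\lambda)'K=q'MR=q'GK$.

(b) We have $Ky=u$ because $KR^\dagger=0$. Moreover $M(x-RK^\dagger u)=Gu-GKK^\dagger u=0$. Thus $x-RK^\dagger u\in\mathcal R$, and (10) gives $Ry=x$. □

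**5. Reduced Brownian network.** Put $\mathcal W=M\mathcal Z$ and $\Gamma=M\Sigma M'$. The matrix $\Gamma$ is invertible when $d\ge1$.

DEFINITION 5.1 (*Admissible control for the reduced Brownian network*). Let a filtered probability space $(\Lambda,\mathcal G,\{\mathcal G_t\},Q)$ carry a $\{\mathcal G_t\}$-Brownian motion $\chi$ with statistics $(M\theta,\Gamma)$ and starting point $Mz^o$. An adapted $p$-dimensional process $U$ is an admissible control, with state process $W$, if $W$ is adapted and almost surely:

(i) $W(t)=\chi(t)+GU(t)\in\mathcal W$ for all $t\ge0$;

(ii) $U$ is nondecreasing, takes its values in $\mathcal K$, and $U(0)\ge0$.

If $Y$ is admissible for the Brownian network, then multiplying Definition 2.1(i) by $M$ shows that $U=KY$ is admissible for the reduced network, with $W=MZ$ and $\chi=MX$. We call this control the *projection* of $Y$.

For the opposite direction, a *product extension* of $(\Lambda,\mathcal G,\{\mathcal G_t\},Q)$ means its product $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ with another filtered probability space $(\tilde\Lambda,\tilde{\mathcal G},\{\tilde{\mathcal G}_t\},\tilde Q)$, where $\mathcal F_t=\mathcal G_t\times\tilde{\mathcal G}_t$. Processes on either factor are viewed as processes on the product, and their laws are unchanged.

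LEMMA 5.1. *Let $U$ be admissible for the reduced network, with state process $W$ and Brownian motion $\chi$.*

(a) *Some product extension carries an $\{\mathcal F_t\}$-Brownian motion $X$, with statistics $(\theta,\Sigma)$ and starting point $z^o$, such that $MX=\chi$.*

(b) *Take any such extension and any such $X$. If $Z$ is adapted, almost surely stays in $\mathcal Z$, and satisfies $MZ=W$, then*

$$Y=K^\dagger U+R^\dagger(Z-X-RK^\dagger U) \tag{11}$$

*is admissible for the Brownian network, with extended state process $(Z,U)$ and Brownian motion $X$.*

PROOF. (a) Let the second factor carry a $\{\tilde{\mathcal G}_t\}$-Brownian motion $\tilde X$ with statistics $(\theta,\Sigma)$ and starting point $z^o$. With $L=\Sigma M'\Gamma^{-1}$ (and $L=0$ if $d=0$), set

$$X=L\chi+(I-LM)\tilde X. \tag{12}$$

Since $ML$ is the identity on $\mathbb R^d$, we have $MX=\chi$. The increments of $\chi$ and $\tilde X$ over $[s,t]$ and the $\sigma$-algebra $\mathcal F_s$ are mutually independent. Hence $X$ is an $\{\mathcal F_t\}$-Brownian motion, and (12) shows that its starting point is $z^o$ and its drift is $\theta$. Because $LM\Sigma=\Sigma M'L'=L\Gamma L'$, its covariance matrix is

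$$L\Gamma L'+(I-LM)\Sigma(I-LM)'=L\Gamma L'+\Sigma-2L\Gamma L'+L\Gamma L'=\Sigma.$$

(b) The process $Y$ is adapted and r.c.l.l. Since $M(Z-X)=W-\chi=GU$, Lemma 4.1(b) gives $KY=U$ and $RY=Z-X$. □

**6. Reduced Brownian control problem.**

6.1. *Equivalent cost structure.* For $z\in\mathcal Z$ and $w\in\mathcal W$, define

$$g(z)=h(z)+\alpha\pi'z,\qquad \check g(w)=\inf\{g(z):z\in\mathcal Z,\ Mz=w\}. \tag{13}$$

The remaining hypothesis of [6] is the following.

ASSUMPTION 6.1. The function $\check g$ is continuous, and some continuous $\psi:\mathcal W\to\mathcal Z$ satisfies $M\psi(w)=w$ and $g(\psi(w))=\check g(w)$ for all $w\in\mathcal W$.

If $U$ is admissible for the reduced network, then Lemma 4.1(a) gives

$$\kappa'U=\lambda'U+q'(W-\chi).$$

Since $W$ and $\check g(W)$ are bounded, Lemma 3.1 applies exactly as it did to (7). The reduced cost is therefore well defined in $(-\infty,\infty]$:

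$$\begin{aligned}\check J(U)&\equiv E\left[\lim_{t\to\infty}\left(\int_0^te^{-\alpha s}\check g(W(s))\,ds+\int_{[0,t]}e^{-\alpha s}\,d(\kappa'U)(s)\right)\right]\\&=E_\alpha[\alpha^{-1}\check g(W)+\kappa'U].\end{aligned} \tag{14}$$

For any Brownian motion $X$ with statistics $(\theta,\Sigma)$ and starting point $z^o$, put

$$\mathcal I=\alpha E\left[\int_0^\infty e^{-\alpha s}\pi'X(s)\,ds\right]=E_\alpha[\pi'X]=\pi'(z^o+\theta/\alpha). \tag{15}$$

LEMMA 6.1. *If $Y$ is admissible for the Brownian network and $U$ is its projection, then*

$$J(Y)+\mathcal I=\check J(U)+\alpha^{-1}E_\alpha[g(Z)-\check g(MZ)]. \tag{16}$$

*The last term is finite and nonnegative.*

PROOF. By (9), $v'Y=\pi'(Z-X)+\kappa'U$, and so

$$\alpha^{-1}h(Z)+v'Y+\pi'X=\alpha^{-1}g(Z)+\kappa'U.$$

The processes $v'Y$ and $\kappa'U$ have $(P\times\mu)$-integrable negative parts, and the other terms are integrable. We may therefore apply $E_\alpha$, and (16) follows from (8), (14) and (15). By (13), $g(Z)-\check g(MZ)$ is bounded and nonnegative. □

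6.2. *Reduced Brownian control problem.* We can now state the reduced problem and the theorem.

DEFINITION 6.1 (*Reduced Brownian control problem—RBCP*). The optimal value is $\check J^*=\inf_U\check J(U)$, where $U$ ranges over all admissible controls for the reduced network. For $\varepsilon\ge0$, such a control is $\varepsilon$-optimal if $\check J(U)\le\check J^*+\varepsilon$.

For any such control there is an adapted r.c.l.l. process $Z$ with $Z=\psi(W)$ almost surely. Indeed, one can apply the continuous map $\psi$ to the point of the compact convex set $\mathcal W$ nearest to $W(t)$.

THEOREM 6.1 (Harrison and Williams [6]). *Under Assumptions 2.1, 2.2 and 6.1, the costs $J$ and $\check J$ are well defined with values in $(-\infty,\infty]$, and*

$$\check J^*=J^*+\mathcal I. \tag{17}$$

*Moreover, the following hold for every $\varepsilon\ge0$.*

(a) *If $Y$ is $\varepsilon$-optimal for the BCP, then $U=KY$, with state process $MZ$ and Brownian motion $MX$, is $\varepsilon$-optimal for the RBCP.*

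(b) *Let $U$, with state process $W$ and Brownian motion $\chi$, be $\varepsilon$-optimal for the RBCP. Set $Z=\psi(W)$ almost surely, and take any product extension and Brownian motion $X$ as in Lemma 5.1(a). Then the process $Y$ in (11), with extended state process $(Z,U)$ and Brownian motion $X$, is $\varepsilon$-optimal for the BCP.*

PROOF. The costs were shown to exist in (8) and (14). For every admissible $Y$, with projection $U$, Lemma 6.1 gives

$$\check J(U)\le J(Y)+\mathcal I. \tag{18}$$

Conversely, take any admissible $U$ for the reduced network and construct $Z$, $X$ and $Y$ as in (b). By Lemma 5.1, this is possible and $Y$ is admissible. Its projection is the given control, viewed on the extension, where its cost is the same. Since $g(Z)=\check g(W)=\check g(MZ)$, Lemma 6.1 gives

$$J(Y)+\mathcal I=\check J(U). \tag{19}$$

Taking infima in (18) and (19) yields the two inequalities in (17). In case (a), (18) gives $\check J(U)\le J^*+\varepsilon+\mathcal I=\check J^*+\varepsilon$. In case (b), (19) gives $J(Y)\le\check J^*+\varepsilon-\mathcal I=J^*+\varepsilon$. □

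**7. An example.** The two-server network in Section 7 of [6] shows why $\lambda$ and $\kappa$ must be distinguished. Its data include $v=(1,1,1,v_4,0,0)'$, with $0<v_4<3/2$, and

$$R=\begin{bmatrix}1&0&\frac12&0&1&0\\0&1&0&3&0&1\end{bmatrix},\qquad Ky=(y_1+y_4,\ y_2+y_3,\ -y_4,\ -y_5,\ -y_6)'.$$

The solutions of $v'=\pi'R+\kappa'K$ are

$$\pi'=(1-2r,\ \tfrac12-r),\qquad\kappa'=(2r,\ \tfrac12+r,\ \tfrac32-v_4-r,\ 1-2r,\ \tfrac12-r),\qquad r\in\mathbb R.$$

Those with $0<r<\min(\frac12,\frac32-v_4)$ can serve as $(\rho,\lambda)$ in Lemma 2.1, whereas Theorem 6.1 allows every $r$. For instance, $r=\frac12$ gives $g=h$ and $\kappa'=(1,1,1-v_4,0,0)$. If $v_4>1$, the process $\kappa'U$ can then decrease, but it still differs from the nondecreasing process $\lambda'U$ only by a multiple of $W-\chi$.

## APPENDIX

The following fact is not used in the proof of Theorem 6.1. It shows that admissible controls exist and that both sides of (17) are finite. The control is the one described in Theorem A.1 of [6].

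LEMMA A.1. $J^*<\infty$.

PROOF. Let $e^{(1)},\dots,e^{(m)}$ be the coordinate unit vectors of $\mathbb R^m$. By Assumption 2.1 there are vectors $y^{(i,\pm)}$ with $Ry^{(i,\pm)}=\pm e^{(i)}$ and $Ky^{(i,\pm)}\ge0$. The continuous map $\phi(x)=\sum_i(x_i^+y^{(i,+)}+x_i^-y^{(i,-)})$ satisfies $R\phi(x)=x$ and $K\phi(x)\ge0$.

Choose a closed ball in $\mathcal Z$ with center $c$ and radius $r>0$. Let $X$ be a Brownian motion with statistics $(\theta,\Sigma)$ and starting point $z^o$, with its natural filtration. Put $\tau_0=0$ and $\tau_k=\inf\{t\ge\tau_{k-1}:\|X(t)-X(\tau_{k-1})\|=r\}$. By path continuity, $\tau_k\to\infty$. Define

$$Y(t)=\phi(c-z^o)+\sum_{k\ge1:\ \tau_k\le t}\phi\big(X(\tau_{k-1})-X(\tau_k)\big).$$

On $[\tau_k,\tau_{k+1})$ we have $X(t)+RY(t)=c+X(t)-X(\tau_k)\in\mathcal Z$, so $Y$ is admissible. For some constant $C$, $|v'Y(s)|\le C\sum_{k\ge0}1_{\{\tau_k\le s\}}$. The strong Markov property now gives

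$$E_\alpha[|v'Y|]\le C\sum_{k\ge0}E[e^{-\alpha\tau_k}]=C\sum_{k\ge0}\big(E[e^{-\alpha\tau_1}]\big)^k<\infty,$$

since $\tau_1>0$. By (8), $J(Y)<\infty$. □
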